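\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\gr}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\innp}[1]{\langle #1\rangle}

\begin{document}

\title{Variable-coefficient parabolic monotonicity \\ from a two-point maximum principle}
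\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davey and Smit Vega Garcia derived an Alt-Caffarelli-Friedman-type monotonicity formula for a class of variable-coefficient heat operators through a high-dimensional limit.
We give a short, self-contained proof that stays in the original dimension.
The main step is a proof of the Gaussian Friedland-Hayman inequality without symmetrization: given first eigenfunctions $\vp_1,\vp_2$ of two disjoint sets, we examine a maximum point of $\vp_1(p)\vp_2(q)/|p-q|^2$.
We also give direct proofs of the Carleman estimate and the Almgren-type formula of the same authors.
If the two phases have different operators, their disjointness must be imposed in the coordinates attached to those operators, which is how the original proof uses it.
An example shows that the formula is otherwise false.
\end{abstract}

\maketitle

\section{Introduction}

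In this paper, we revisit the results of Davey and Smit Vega Garcia \cite{DSVG} on operators of the form
\[
P=\di(A\gr)+\del_t ,
\]
where $A$ is built from the Jacobian of an invertible map $g:\R^d\to\R^d$.
They prove a Carleman estimate, an Almgren-type monotonicity formula, and an Alt-Caffarelli-Friedman-type (ACF-type) monotonicity formula, the last of which is their new theorem.
Continuing \cite{Dav18}, they lift a function of $(x,t)$ to $\R^{d\times n}$, apply an elliptic theorem there, and send $n\to\infty$.
This requires non-homogeneous elliptic monotonicity formulas, convergence of approximate heat kernels, and uniform control of the resulting errors.
We prove all three theorems in $\R^d$, with weaker regularity and growth assumptions.

Our main concern is the ACF-type formula.
The elliptic formula was introduced in \cite{ACF}, its analogue for the heat operator is due to Caffarelli \cite{C}, and variable-coefficient estimates appear in \cite{CK} and \cite{MP}.
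The difficulty in these results lies in the inequality of Friedland and Hayman \cite{FH}, which \cite{DSVG} also quotes.
Its Gaussian form says that the first Dirichlet eigenvalues of $-\Delta+y\cdot\gr$ on two disjoint sets add up to at least $2$.
The proofs that we know in general dimension all symmetrize the two sets and then analyze a one-dimensional eigenvalue problem.
This is done on the sphere in \cite{FH}.
Beckner, Kenig, and Pipher \cite{BKP} solve the Gaussian problem for half-lines; see \cite[Chapter 12]{CS}, and see \cite[Section 3.2]{BJ} for the reduction to that case by Ehrhard symmetrization.
Salato's recent account \cite{Sal} combines spherical symmetrization, a convexity theorem for the eigenvalues of caps, and a limit in the dimension.

We replace both steps by the second derivative test.
If $\vp_1$ and $\vp_2$ are the two eigenfunctions, then at a maximum point of
\[
\frac{\vp_1(p)\,\vp_2(q)}{|p-q|^2}
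\]
the Laplacians contribute with a favorable sign, and the drift terms add up to exactly $2$.
Doubling the variables and moving the two points by mirror-image displacements is a familiar device; see Ishii and Lions \cite{IL}, Andrews and Clutterbuck \cite{AC}, and the reflection coupling of Lindvall and Rogers \cite{LR}.
Comparing a product of two eigenfunctions with a third function is also in the spirit of Brascamp and Lieb \cite{BL}.
We have not found this proof of the Friedland-Hayman inequality in the literature.
To pass from that inequality to monotonicity, we follow Caffarelli's scheme \cite{C,CS} in self-similar variables, where the coefficients survive only as a weight.

The same variables reduce the other two theorems to classical arguments.
The Carleman estimate is a bounded perturbation of the $L^2$ case of Escauriaza's inequality \cite{E}.
The Almgren-type formula follows from Poon's computation \cite{Poon}, written for a drift Laplacian as in \cite{CM}.

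One hypothesis needs a correction.
The ACF-type theorem \cite[Theorem 6.4]{DSVG} allows the phases $u_1,u_2$ to have different maps $g_1,g_2$, and it is stated under the assumption $u_1u_2\equiv0$.
Its proof uses instead that $u_1\circ g_1$ and $u_2\circ g_2$ have zero product.
The two conditions agree when $g_1=g_2$.
We prove the theorem for arbitrary $g_1,g_2$ under the second condition, and we show that for $g_1\ne g_2$ it is false under the first.
All references to \cite{DSVG} are to the arXiv version of April 2023.

Sections \ref{S:transform} and \ref{S:integrals} contain the change of variables and an energy inequality.
The Carleman estimate is in Section \ref{S:Carleman}, and the Almgren-type formula is in Section \ref{S:Almgren}.
Section \ref{S:ACF} proves the Friedland-Hayman inequality and the ACF-type formula, using only Lemmas \ref{L:chain} and \ref{L:energy} from the earlier sections.
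The appendix holds a regularity argument for Section \ref{S:Almgren} and the counterexample.

\section{Self-similar transformations}
\label{S:transform}

In this section, we move the coefficients of $P$ into a weight.
Let $g:\R^d\to\R^d$ be a bijection such that $g$ and $h=g^{-1}$ are locally Lipschitz, and let $G$ and $H$ be their Jacobian matrices.
Set
\[
A=H^{-1}(H^{-1})^T=(GG^T)\circ h,\qquad \kappa=|\det G|.
\]
Then $\kappa$ is locally bounded above and away from zero, and we assume throughout that $\kappa\in W^{1,1}_{\loc}$.
The two monotonicity formulas require that
\begin{equation}
\label{Ups}
|z\cdot\gr\log\kappa(z)|\le\Upsilon\quad\text{for a.e. }z\in\R^d.
\end{equation}
By Jacobi's formula, $z\cdot\gr\log\kappa$ at $z=h(x)$ is the function denoted by $\tr(H\innp{\gr_zG(h),h})$ in \cite{DSVG}, so \eqref{Ups} is the hypothesis made there.

With $S=\frac12\log(2T)$, define $F:\R^d\times(-\infty,S)\to\R^d\times(0,T)$ by
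\[
F(y,s)=(x,t)=\big(g(e^sy),\tfrac12e^{2s}\big).
\]
This map is locally bi-Lipschitz, and $|h(x)|^2/4t=|y|^2/2$.
We use the weight and the measure
\[
\rho(y,s)=\kappa(e^sy)\,e^{-|y|^2/2},\qquad d\gamma=e^{-|y|^2/2}\,dy .
\]
Condition \eqref{Ups} says that
\begin{equation}
\label{rhoDer}
\del_s\rho=b\rho\quad\text{with}\quad |b|\le\Upsilon .
\end{equation}

\begin{lem}[Chain rule]
\label{L:chain}
Let $u\in W^{1,2}_{\loc}(\R^d\times(0,T))$ and $v=u\circ F$.
Then $|\gr v|^2=2t\innp{A\gr u,\gr u}$.
If $Pu\ge0$ in the sense of distributions, then for a.e. $s$ and every compactly supported $0\le\psi\in W^{1,2}(\R^d)$,
\begin{equation}
\label{weak}
\int_{\R^d}\psi\,\del_sv\,\rho\,dy\ \ge\ \int_{\R^d}\gr v\cdot\gr\psi\,\rho\,dy .
\end{equation}
If $Pu=0$, then equality holds, with no sign condition on $\psi$.
\end{lem}

\begin{proof}
We have $\gr v=e^sG^T\gr u$, which gives the first claim, and $2t\,\del_tu=\del_sv-y\cdot\gr v$.
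Given a compactly supported $W^{1,2}$ function $\psi(y,s)$, define $\phi$ by $\phi\circ F=e^{-ds}e^{-|y|^2/2}\psi$.
Since $dx\,dt=2t\,e^{ds}\kappa(e^sy)\,dy\,ds$,
\[
\iint\big[\phi\,\del_tu-\innp{A\gr u,\gr\phi}\big]dx\,dt
=\iint\big[\psi(\del_sv-y\cdot\gr v)-\gr v\cdot(\gr\psi-y\psi)\big]\rho\,dy\,ds .
\]
The terms containing $y\cdot\gr v$ cancel.
To localize in $s$, take products of a function of $s$ with members of a countable dense family of functions of $y$.
\end{proof}

\section{Integral relationships}
\label{S:integrals}

The monotonicity formulas are expressed through
\[
\cH(t)=\int_{\R^d}u^2e^{-\frac{|h(x)|^2}{4t}}dx,\qquad
\cD(t)=\int_{\R^d}\innp{A\gr u,\gr u}e^{-\frac{|h(x)|^2}{4t}}dx .
\]
Their counterparts for $v=u\circ F$ are
\[
M(s)=\int_{\R^d}v^2\rho\,dy,\qquad E(s)=\int_{\R^d}|\gr v|^2\rho\,dy ,
\]
and Lemma \ref{L:chain} gives
\begin{equation}
\label{dictionary}
\cH(t)=e^{ds}M(s),\qquad 2t\,\cD(t)=e^{ds}E(s).
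\end{equation}

\begin{defn}[Admissible functions]
A continuous function $u\in W^{1,2}_{\loc}(\R^d\times(0,T))$ is \emph{admissible} if $\cH,\cD\in L^1_{\loc}(0,T)$.
\end{defn}

The classes $\mathfrak A$ and $\mathfrak C$ of \cite{DSVG} consist of continuous functions for which, among other conditions, $\cH$, $\cD$, and the corresponding integral of $|\del_tu|^2$ belong to $L^1((0,T),t^{-d/2}dt)$.
All such functions are admissible.

For $R\ge2$, let $\chi_R(y)=\min\{1,(2-|y|/R)_+\}$, so that $\chi_R\uparrow1$ and $|\gr\chi_R|\le1/R$.
We write $M_R$ and $E_R$ for the integrals $M$ and $E$ with the extra factor $\chi_R^2$.

\begin{lem}[Energy inequality]
\label{L:energy}
Assume \eqref{Ups}, and let $u\ge0$ be admissible with $Pu\ge0$.
For every $a\ge\Upsilon$ and $s<S$,
\[
I(s):=\int_{-\infty}^se^{a\sigma}E(\sigma)\,d\sigma\le\tfrac12e^{as}M(s).
\]
In particular, $I$ is finite and locally absolutely continuous.
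\end{lem}

\begin{proof}
By \eqref{rhoDer} and the continuity of $v$, the function $M_R$ is locally absolutely continuous, and
\begin{equation}
\label{MR}
M_R'=\int\chi_R^2\,(2v\,\del_sv+bv^2)\,\rho\,dy .
\end{equation}
Taking $\psi=\chi_R^2v$ in \eqref{weak} gives
\begin{equation}
\label{testv}
\int\chi_R^2\,v\,\del_sv\,\rho\,dy\ \ge\ E_R+2\int\chi_Rv\,\gr v\cdot\gr\chi_R\,\rho\,dy ,
\end{equation}
where the last term is at most $(M+E)/R$ in absolute value.
Since $a+b\ge0$, it follows that
\[
(e^{as}M_R)'\ge2e^{as}\big(E_R-(M+E)/R\big).
\]
Integrate over $(s_0,s)$, discard the term $e^{as_0}M_R(s_0)\ge0$, and let first $R\to\infty$ and then $s_0\to-\infty$.
This proves the inequality.
As $M$ is finite a.e. and $I$ is non-decreasing, $I$ is finite everywhere.
\end{proof}

\section{Carleman Estimates}
\label{S:Carleman}

We begin with the $L^2$ case of Escauriaza's estimate \cite{E} and include its standard proof.
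Write
\[
\|f\|_\alpha^2=\int_0^\infty\!\!\int_{\R^d}f^2\,t^{-2\alpha}e^{-\frac{|z|^2}{4t}}dz\,dt,\qquad
\beta=2\alpha-\tfrac d2-1,\qquad \eps=\dist(\beta,\Z_{\ge0}).
\]
Recall that the Hermite polynomials form an orthogonal basis of $L^2(\gamma)$ consisting of eigenfunctions of $\cN=-\Delta+y\cdot\gr$, with eigenvalues in $\Z_{\ge0}$.

\begin{prop}
\label{P:Carleman}
If $f$ is Lipschitz with compact support in $\R^d\times(0,\infty)$ and $(\Delta+\del_t)f\in L^2$, then
$\eps\|f\|_\alpha\le\|2t(\Delta+\del_t)f\|_\alpha$.
\end{prop}

\begin{proof}
By mollification, we may assume that $f$ is smooth.
Let $w(y,s)=e^{-\beta s}f(e^sy,\frac12e^{2s})$.
Up to a common constant factor, $\|f\|_\alpha$ and $\|2t(\Delta+\del_t)f\|_\alpha$ are the $L^2(d\gamma\,ds)$ norms of $w$ and $\del_sw+(\beta-\cN)w$.
Since $\cN$ is symmetric and independent of $s$, the cross term vanishes, and
\[
\|\del_sw+(\beta-\cN)w\|^2=\|\del_sw\|^2+\|(\beta-\cN)w\|^2\ge\eps^2\|w\|^2 . \qedhere
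\]
\end{proof}

The next result contains \cite[Theorem 4.4]{DSVG}, where it is also assumed that $\beta>2$, and where $T_0=\eps\sqrt{1-\delta}/\|Q\|_\infty$ for some $\delta\in(0,1)$.

\begin{thm}
\label{T:Carleman}
Let $\eta=|\det H|$, and assume that $(H^{-1})^T\gr\log\eta$ and $\di(A\gr\log\eta)$ are bounded.
Set
\[
Q=2\di(A\gr\log\eta)+|(H^{-1})^T\gr\log\eta|^2 .
\]
If $\eps>0$ and $T_0\|Q\|_\infty\le\eps$, then every $u\in C_0^\infty(\R^d\times(0,T_0))$ satisfies
\[
\int_0^{T_0}\!\!\int_{\R^d}u^2\,t^{-2\alpha}e^{-\frac{|h(x)|^2}{4t}}dx\,dt
\le\frac{16}{\eps^2}\int_0^{T_0}\!\!\int_{\R^d}|Pu|^2\,t^{-2\alpha+2}e^{-\frac{|h(x)|^2}{4t}}dx\,dt .
\]
\end{thm}

\begin{proof}
We may assume that $Pu\in L^2$.
Substituting $x=g(z)$ in the weak formulation shows that
\[
\big(\di(A\gr u)\big)\circ g=\kappa^{-1}\di\big(\kappa\gr(u\circ g)\big).
\]
Let $\ell=\log\kappa=-(\log\eta)\circ g$.
The hypotheses then say that $\gr\ell$ and $\Delta\ell$ are bounded, and $Q\circ g=-2\Delta\ell-|\gr\ell|^2$.
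By the product rule, the Lipschitz function $f=\sqrt\kappa\,(u\circ g)$ satisfies
\[
(\Delta+\del_t)f=\sqrt\kappa\,(Pu)\circ g-\tfrac14(Q\circ g)f .
\]
Proposition \ref{P:Carleman} gives $\eps\|f\|_\alpha\le2\|t\sqrt\kappa\,(Pu)\circ g\|_\alpha+\frac\eps2\|f\|_\alpha$.
Absorb the last term, square, and use $dx=\kappa\,dz$.
\end{proof}

\section{Almgren Monotonicity Formula}
\label{S:Almgren}

Poon \cite{Poon} proved that the frequency of a caloric function is monotone.
To repeat his computation with the weight $\rho$, we need one more derivative of $v$.
The routine proof is in Appendix \ref{App}.

\begin{lem}[Local regularity]
\label{L:regularity}
Assume \eqref{Ups}.
If $u$ is admissible and $Pu=0$, then $\gr\del_sv\in L^2_{\loc}$, and each $E_R$ is locally absolutely continuous.
\end{lem}

The following theorem contains \cite[Theorem 5.3]{DSVG}.

\begin{thm}
\label{T:Almgren}
Assume \eqref{Ups}, and let $u\not\equiv0$ be an admissible solution of $Pu=0$.
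Then $0<\cH<\infty$ and $\cD<\infty$ on $(0,T)$, and with $\mathcal L(t)=t\cD(t)/\cH(t)$, the function $t^\Upsilon\mathcal L(t)$ is non-decreasing.
\end{thm}

\begin{proof}
Let $Z=\int(\del_sv)^2\rho\,dy$, and let $Z_R$ be the same integral with the factor $\chi_R^2$.
Differentiating $E_R$ and using equality in \eqref{weak} with $\psi=\chi_R^2\del_sv$, we get
\begin{equation}
\label{ER}
E_R'=2Z_R+\int\chi_R^2\,b\,|\gr v|^2\rho\,dy-4\int\chi_R\,\del_sv\,\gr v\cdot\gr\chi_R\,\rho\,dy .
\end{equation}
The last term is at most $2(Z_R+E)/R$ in absolute value, so $Z_R\le E_R'+(\Upsilon+1)E$.
Integrating between values of $s$ at which $E$ is finite shows that $Z\in L^1_{\loc}$.
Since $Pu=0$, \eqref{testv} is an equality.
As $R\to\infty$, the right-hand sides of \eqref{MR} and \eqref{ER} converge in $L^1_{\loc}$, while $M_R\uparrow M$ and $E_R\uparrow E$ pointwise.
Hence $M$ and $E$ are finite and locally absolutely continuous, and for a.e. $s$,
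\[
E=\int v\,\del_sv\,\rho\,dy,\qquad |M'-2E|\le\Upsilon M,\qquad E'\ge2Z-\Upsilon E .
\]
The first identity gives $E^2\le MZ$.
Where $M>0$, the quotient $N=E/M$ therefore satisfies
\[
N'\ge\frac{2(MZ-E^2)}{M^2}-2\Upsilon N\ge-2\Upsilon N .
\]
By \eqref{dictionary}, $N=2\mathcal L$, and $e^{2\Upsilon s}=(2t)^\Upsilon$, so it remains only to check that $M$ never vanishes.

Choose $s_1$ with $M(s_1)>0$.
Since $M'\ge-\Upsilon M$, we have $M>0$ on $[s_1,S)$.
If $M$ had a largest zero $s_0<s_1$, then $N$ would be bounded on $(s_0,s_1]$ by the monotonicity just proved.
Then $(\log M)'\le2N+\Upsilon$ would be bounded above there, contradicting $M(s_0)=0$.
\end{proof}

\section{Alt-Caffarelli-Friedman Monotonicity Formula}
\label{S:ACF}

We first prove the Gaussian Friedland-Hayman inequality \cite{FH,BKP}.
For $f\not\equiv0$ with $f,\gr f\in L^2(\gamma)$, let
\[
\cR(f)=\frac{\int|\gr f|^2\,d\gamma}{\int f^2\,d\gamma}.
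\]
The proof uses one textbook fact \cite[Chapter 8]{GT}.
If $\Omega$ is a bounded open set with smooth boundary, then the minimum $\nu$ of $\cR$ over $W^{1,2}_0(\Omega)\setminus\{0\}$ is attained by a function $0\le\vp\in C^\infty(\overline\Omega)$, which satisfies
\[
-\Delta\vp+y\cdot\gr\vp=\nu\vp\ \text{ in }\Omega,\qquad \vp=0\ \text{ on }\del\Omega .
\]

\begin{prop}
\label{P:FH}
Let $f_1,f_2\ge0$ be continuous and not identically zero, with $f_i,\gr f_i\in L^2(\gamma)$ and $f_1f_2\equiv0$.
Then $\cR(f_1)+\cR(f_2)\ge2$.
\end{prop}

\begin{proof}
The functions $\chi_R\,(f_i-1/R)_+$ converge to $f_i$ in $W^{1,2}(\gamma)$, so we may assume that $f_1$ and $f_2$ have disjoint compact supports.
Enclose these in bounded open sets $\Omega_1,\Omega_2$ with smooth boundaries and disjoint closures, and let $\nu_i,\vp_i$ be as above.
Since $\cR(f_i)\ge\nu_i$, it suffices to show that $\nu_1+\nu_2\ge2$.

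Let $(p,q)$ maximize
\[
\frac{\vp_1(p)\,\vp_2(q)}{|p-q|^2}
\]
over $\overline\Omega_1\times\overline\Omega_2$.
The maximum is positive, so $p\in\Omega_1$ and $q\in\Omega_2$.
Normalize $\vp_1(p)=\vp_2(q)=1$, and write $p-q=r\omega$ with $r>0$ and $|\omega|=1$.
The first derivative test gives
\begin{equation}
\label{first}
\gr\vp_1(p)=\frac2r\,\omega=-\gr\vp_2(q).
\end{equation}
Let $\xi^*=\xi-2(\xi\cdot\omega)\omega$ be the reflection of $\xi$ across $\omega^\perp$.
Since $(p+\xi)-(q+\xi^*)=(r+2\,\xi\cdot\omega)\omega$, maximality implies that
\[
\vp_1(p+\xi)\,\vp_2(q+\xi^*)\le\Big(1+\frac2r\,\xi\cdot\omega\Big)^2
\]
for small $\xi$, with equality at $\xi=0$.
By \eqref{first}, both factors on the left have $\xi$-gradient $2\omega/r$ at $\xi=0$.
Comparing the Laplacians of the two sides at $\xi=0$, we find that
\[
\Delta\vp_1(p)+\Delta\vp_2(q)+\frac8{r^2}\le\frac8{r^2}.
\]
Thus $\Delta\vp_1(p)+\Delta\vp_2(q)\le0$.
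The eigenvalue equations and \eqref{first} now yield
\[
\nu_1+\nu_2\ \ge\ p\cdot\gr\vp_1(p)+q\cdot\gr\vp_2(q)=\frac2r\,(p-q)\cdot\omega=2 . \qedhere
\]
\end{proof}

\begin{rem}
Equality holds for the positive and negative parts of $y_1$.
The proposition also gives the spherical inequality of \cite{FH}.
Indeed, let $f$ be homogeneous of degree $\alpha>0$, and suppose that its restriction to the unit sphere has Rayleigh quotient $\alpha(\alpha+d-2)$.
Integration in polar coordinates shows that $\cR(f)=\alpha$; compare \cite[Proposition 1.3]{BJ}.
\end{rem}

We now come to the main theorem.
Each phase has its own map $g_i$, and the subscript $i$ is attached to all of the objects defined from $g_i$ and $u_i$.

\begin{thm}[cf.\ {\cite[Theorem 6.4]{DSVG}}]
\label{T:ACF}
For $i=1,2$, assume that $0<\lambda\le\kappa_i\le\Lambda<\infty$ and that $\kappa_i$ satisfies \eqref{Ups} with constant $\Upsilon_i$.
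Let $u_i\ge0$ be admissible, with $\di(A_i\gr u_i)+\del_tu_i\ge0$ in the sense of distributions in $\R^d\times(0,T)$.
Assume that
\begin{equation}
\label{disjoint}
u_1(g_1(z),t)\,u_2(g_2(z),t)=0\quad\text{for all }(z,t),
\end{equation}
which for $g_1=g_2$ means that $u_1u_2\equiv0$.
Define
\[
\Phi(t)=\frac1{t^2}\prod_{i=1}^2\int_0^t\!\int_{\R^d}\Big(\frac\tau t\Big)^{\Upsilon_i/2}\innp{A_i\gr u_i,\gr u_i}\,e^{-\frac{|h_i(x)|^2}{4\tau}}dx\,d\tau,
\qquad \mu=4\,\frac{\Lambda-\lambda}{\Lambda}+\Upsilon_1+\Upsilon_2 .
\]
Then $\widetilde\Phi(t)=t^{\mu/2}\Phi(t)$ is finite and non-decreasing on $(0,T)$.
The same is true if each exponential is multiplied by $(4\pi\tau)^{-d/2}$.
\end{thm}

\begin{proof}
Take $a_i=\Upsilon_i+d$ for the first assertion and $a_i=\Upsilon_i$ for the second, and let $I_i$ be the function from Lemma \ref{L:energy} with $a=a_i$.
By \eqref{dictionary}, there is a constant $c>0$ such that
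\[
\widetilde\Phi(t)=c\,e^{-4\lambda s/\Lambda}\,I_1(s)I_2(s).
\]
Each $I_i$ is finite, non-decreasing, and locally absolutely continuous.
It is therefore enough to prove that $(\log I_1I_2)'\ge4\lambda/\Lambda$ at a.e. $s$ for which $I_1(s)I_2(s)>0$.

For a.e. such $s$, the numbers $M_i(s)$ and $E_i(s)$ are finite, and $M_i(s)>0$ by Lemma \ref{L:energy}.
That lemma and the bounds on $\kappa_i$ give
\[
\frac{I_i'}{I_i}=\frac{e^{a_is}E_i}{I_i}\ge\frac{2E_i}{M_i}\ge\frac{2\lambda}{\Lambda}\,\cR\big(v_i(\cdot,s)\big).
\]
By \eqref{disjoint}, $v_1v_2\equiv0$.
Sum over $i$ and apply Proposition \ref{P:FH}.
\end{proof}

\begin{rem}
The constants $\lambda$ and $\Lambda$ in \cite{DSVG} are the optimal ones in our bounds on $\kappa_i$.
The assumption $u_i(0,0)=0$ made there is not needed.
The theorem in \cite{DSVG} is stated without the factor $(4\pi\tau)^{-d/2}$, while the limit computed in its proof contains it, so we have included both versions.
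\end{rem}

The proof in \cite{DSVG} needs the high-dimensional lifts of $u_1$ and $u_2$ to have zero product, and this is exactly \eqref{disjoint}.
Our last result shows that \eqref{disjoint} cannot be replaced by $u_1u_2\equiv0$ when $g_1\ne g_2$, even for constant coefficients.
For elliptic equations, Soave and Terracini \cite{ST} showed that the ACF exponent can drop when the two operators differ.

\begin{prop}
\label{P:example}
Let $d=6$, $T=2$, and $\theta>0$.
There are linear maps $h_1,h_2$ of determinant $1$ and functions $0\le u_i\in C^2(\R^6\times[0,2])$, bounded together with their first and second derivatives, such that
\[
u_i(\cdot,0)=0,\qquad \di(A_i\gr u_i)+\del_tu_i\ge0,\qquad u_1u_2\equiv0,
\]
and $t^{-\theta}\prod_{i=1}^2\int_0^t\cD_i(\tau)\,d\tau$ has negative derivative at $t=1$.
\end{prop}

Here $\lambda=\Lambda=1$ and $\Upsilon_i=0$, so for $\theta=2$ the last function is $\widetilde\Phi$.
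The $u_i$ belong to the class $\mathfrak C$ of \cite{DSVG}, because each spatial integral in the definition of that class is $O(t^{d/2})$ for such functions.
Since $\theta$ is arbitrary, no other positive exponent depending only on $d,\lambda,\Lambda,\Upsilon_i$ would restore monotonicity.

\appendix

\section{Computational and Technical Proofs}
\label{App}

We first establish the regularity used in Section \ref{S:Almgren}.

\begin{proof}[Proof of Lemma \ref{L:regularity}]
For small $\tau>0$, write $f^+=f(\cdot,s+\tau)$ and $D f=(f^+-f)/\tau$, and let $w=Dv$.
Subtracting the equalities \eqref{weak} at $s+\tau$ and at $s$ gives
\[
\int(\gr w\cdot\gr\psi-\psi\,\del_sw)\,\rho^+dy=\int(\psi\,\del_sv-\gr v\cdot\gr\psi)\,D\rho\,dy .
\]
Take $\psi=\zeta^2w$ with $\zeta\in C_0^\infty(\R^d\times(-\infty,S))$, integrate in $s$, and use that
\[
\iint\zeta^2w\,\del_sw\,\rho^+=-\frac12\iint w^2\,\del_s(\zeta^2\rho^+).
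\]
On $\supp\zeta$, the weight $\rho^+$ is bounded above and away from zero, while $D\rho$ and $\del_s\rho^+$ are bounded by \eqref{rhoDer}, all uniformly in $\tau$.
Young's inequality then yields
\[
\iint\zeta^2|\gr w|^2\le C\iint_{\supp\zeta}\big(w^2+(\del_sv)^2+|\gr v|^2\big).
\]
The right-hand side stays bounded as $\tau\to0$, since $\del_sv\in L^2_{\loc}$.
Hence $\gr\del_sv\in L^2_{\loc}$.
As $v$ is continuous, it follows that $s\mapsto v(\cdot,s)$ is locally absolutely continuous with values in $W^{1,2}$ of any ball.
Together with \eqref{rhoDer}, this proves the claim about $E_R$.
\end{proof}

Finally, we construct the counterexample.
The idea is to take a subsolution that becomes constant at $t=1$, and to remove a thin cone from its support at little cost in energy.

\begin{proof}[Proof of Proposition \ref{P:example}]
Write $z=(z',z'')\in\R^3\times\R^3$.
For $0\le t\le2$, let
\[
W=2t+t(1-t)\cos z_1,\qquad B=\frac{13-6t+|z''|^2}{|z'|}\ge\frac{1+|z''|^2}{|z'|}.
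\]
Then $0\le W\le6$, $W(\cdot,0)=0$, $W(\cdot,1)=2$, and
\[
(\Delta+\del_t)W=2+(1-3t+t^2)\cos z_1\ge0 .
\]
Moreover, $(\Delta+\del_t)B=0$ where $z'\ne0$.
For $0<\eps<1$, set $w_\eps=(W-\eps B)_+^3$, with $w_\eps=0$ where $z'=0$.
On the set $\{w_\eps>0\}$ we have $\eps B<6$, and therefore
\begin{equation}
\label{cone}
|z'|>\eps/6\qquad\text{and}\qquad|z'|>\eps|z''|/3 .
\end{equation}
The derivatives of $B$ of order $k\le2$ are bounded by $C(1+|z'|^{-1})^kB$.
Thus $w_\eps$ is a bounded $C^2$ function with bounded first and second derivatives, and $|\gr w_\eps|\le C(1+|z'|^{-1})$ with $C$ independent of $\eps$.
Since $\sigma\mapsto\sigma_+^3$ is convex and non-decreasing, $(\Delta+\del_t)w_\eps\ge0$.

Let $\cD_\eps(t)=\int|\gr w_\eps|^2e^{-|z|^2/4t}dz$, which is continuous in $t$.
As $\eps\to0$, we have $\gr w_\eps\to\gr(W^3)$ wherever $z'\ne0$.
The function $|z'|^{-2}$ is locally integrable in $\R^3$, and $W(\cdot,1)$ is constant, so $\cD_\eps(1)\to0$ by dominated convergence.
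On the other hand, Fatou's lemma gives
\[
\liminf_{\eps\to0}\int_0^1\cD_\eps(t)\,dt\ge\int_0^1\!\int_{\R^6}|\gr(W^3)|^2e^{-\frac{|z|^2}{4t}}dz\,dt>0 .
\]
We may therefore fix $\eps$ so that $2\cD_\eps(1)<\theta\int_0^1\cD_\eps$.

With $\delta=\sqrt{\eps/3}$, define
\[
h_1(x)=(\delta x',x''/\delta),\qquad h_2(x)=(\delta x'',-x'/\delta),\qquad u_i(x,t)=w_\eps(h_i(x),t).
\]
Both maps have determinant $1$, each $u_i$ is a subsolution for its operator, and $\cD_1=\cD_2=\cD_\eps$.
By \eqref{cone}, $u_1>0$ forces $|x'|>|x''|$, while $u_2>0$ forces $|x''|>|x'|$.
Hence $u_1u_2\equiv0$.
The logarithmic derivative of $t^{-\theta}\big(\int_0^t\cD_\eps\big)^2$ at $t=1$ equals $-\theta+2\cD_\eps(1)/\int_0^1\cD_\eps$, which is negative.
\end{proof}

\end{document}
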